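\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\cF}{{\cal F}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\title{The metric of Yukawa potential as a stable solution,\\
and a sharp stability criterion for\\ black holes with nonlinear gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The metric of Yukawa potential, with arbitrary mass and Coulomb terms, is
derived from a covariant action. Every black hole of this family whose Yukawa
matter has positive energy is proved to be linearly stable under coupled
perturbations of the metric and its source. This follows from a necessary and
sufficient criterion, valid for any number of ghost-free nonlinear abelian gauge
fields with arbitrary electric and magnetic charges: a static spherical black
hole is stable exactly when the Hessian of the energy density with respect to the
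flux densities is non-negative outside the horizon. The criterion removes the
upper bound in the conditions of Moreno and Sarbach, which the Yukawa metric
violates. It also gives the stability of the dyonic black holes of every causal
nonlinear electrodynamics.
\end{abstract}
\newpage

\noindent
{\bf 1. Known results}\\
\\
Consider, in units $G=c=1$, the line element
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2) \label{metric}
\end{equation}
with
\begin{equation}
f=1-\frac{2M}{r}-\alpha\frac{e^{-\beta r}}{r}+\frac{Q^2}{r^2},\qquad \beta>0.
\label{yuk}
\end{equation}
Ho \cite{Ho} observed that for $Q=0$ it solves Einstein's equations when the
density and pressures are prescribed to be
\begin{equation}
\rho=-p_r=-\frac{\alpha\beta}{8\pi}\frac{e^{-\beta r}}{r^2},\qquad
p_\perp=\frac{\beta r}{2}\,\rho . \label{source}
\end{equation}
Tello-Ortiz et al.\ \cite{Tello} have recently obtained the charged metric from a
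nonlocal equation of state and studied test fields on it. Neither work gives an
action for the source, and without equations of motion for the source the
stability of the solution cannot be decided. (The nonlinear Maxwell--Yukawa black
hole of \cite{MH} has a Yukawa electric potential and a different metric.)

An action is easily supplied, since metrics of the form (\ref{metric}) can be
produced by a magnetic charge in a nonlinear electrodynamics $L(X)$,
$X=\frac14F_{\mu\nu}F^{\mu\nu}$ \cite{Bron,FW}. The difficulty is stability.
With $\kappa=1+2XL_{XX}/L_X$, Moreno and Sarbach \cite{MS} proved that such a
black hole is stable if
\begin{equation}
L>0,\qquad L_X>0,\qquad 0<f\kappa\le 3 \label{ms}
\end{equation}
outside the horizon, and unstable if $\kappa<0$ somewhere. For a single multipole
$\ell\ge2$ their upper bound is $2f\kappa\le\ell(\ell+1)$. Nomura, Yoshida and
Soda \cite{NYS} extended the sufficient conditions to magnetic black holes of
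Lagrangians that depend on both invariants. For dyons, where the two parities mix,
Capuano and Longo \cite{CL} derived the quadratic action and the local conditions
for the absence of ghost and gradient instabilities. Conditions (\ref{ms}) are
still the test in use \cite{Inner}, and when the upper bound fails the question
is left open \cite{Rom}. For the metric (\ref{yuk}) with $Q=0$ it will be found
that
\begin{equation}
\kappa=\frac{\beta r\,(1+\beta r)}{2(2+\beta r)} . \label{kappa}
\end{equation}
This is unbounded, so the test fails for all parameters and all $\ell\ge2$.

In what follows the gap between the sufficient and the necessary conditions is
closed, for any number of gauge fields and any charges. The main step is to
write the energy of a perturbation as a sum of squares plus one term that measures
the convexity of the energy density. That convexity should be decisive is
suggested by Jang's argument for the charged Penrose inequality \cite{Jang},
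together with the relation between that kind of inequality and stability found by
Hollands and Wald \cite{HW}. Neither result is used in the proof.\\
\\
\noindent
{\bf 2. Exact solution}\\
\\
Let $F=(F^1,\dots,F^n)$ be abelian field strengths, and take the action
\begin{equation}
\frac1{16\pi}\int\left(R-4L(X,\tilde X)\right)\sqrt{-g}\,d^4x,\qquad
X^{IJ}=\tfrac14F^I_{\mu\nu}F^{J\mu\nu},\quad
\tilde X^{IJ}=\tfrac14F^I_{\mu\nu}{*F}^{J\mu\nu}, \label{action}
\end{equation}
with $L$ smooth near the fields considered. A cosmological constant may be included
in $L$. In terms of the symmetric matrices $A=\partial L/\partial X$ and
$\tilde A=\partial L/\partial\tilde X$, the field equations are
\begin{gather}
d\cF=0,\qquad \cF=(F,\ \tilde AF-A\,{*F}), \label{maxwell}\\
G_{\mu\nu}=2A_{IJ}F^I_{\mu\rho}F^J_\nu{}^\rho
+2(\tilde A_{IJ}\tilde X^{IJ}-L)g_{\mu\nu}. \label{einstein}
\end{gather}
A solution is called ghost-free if $A$ is positive definite on it.

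It is convenient to use all $2n$ components of $\cF$, as in \cite{GZ}, although no
duality symmetry is assumed. Define $2n\times2n$ matrices
\begin{equation}
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
N=\begin{pmatrix}A+\tilde AA^{-1}\tilde A&-\tilde AA^{-1}\\
-A^{-1}\tilde A&A^{-1}\end{pmatrix}.
\end{equation}
Then $NJN=J$, and $N$ is positive definite when $A$ is. The definition of $\cF$
and equation (\ref{einstein}) give
\begin{equation}
J\cF=N\,{*\cF},\qquad
G_{\mu\nu}=\cF_{\mu\rho}\cdot N\cF_\nu{}^\rho+(\mbox{a multiple of }g_{\mu\nu}).
\label{dual}
\end{equation}

Indices $a,b$ will refer to the $(t,r)$ plane, with area form $\epsilon$, and
indices $A,B$ to the spheres, with area form $\sigma$. The orientation is such that
$*\sigma=\epsilon$ and $*\epsilon=-\sigma$. For a radial field
$F=B\sigma+E\epsilon$ the Lagrangian is a function of the $n$-vectors $E$ and $B$,
with $L_E=-AE-\tilde AB$ and $L_B=AB-\tilde AE$. Hence
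\begin{equation}
\cF=\cB\sigma+\cE\epsilon,\qquad \cB=(B,D),\quad \cE=(E,-L_B),\quad D=-L_E .
\end{equation}
It is assumed throughout that the matrix $L_{EE}$ is invertible, so that the flux
densities $\cB$ locally determine the field. The quantity $U=L+D\cdot E$, which is
$4\pi$ times the energy density, is then a function of $\cB$, with gradient
$(L_B,E)$. For a radial field, $G_{AB}$ is a multiple of $g_{AB}$ and
\begin{equation}
U_\cB=J\cE=N\cB,\qquad G_{ab}=-2Ug_{ab}. \label{radial}
\end{equation}
Varying $U_\cB=(L_B,E)$, the mixed derivatives of $L$ cancel and leave
\begin{equation}
\delta\cB\cdot U_{\cB\cB}\,\delta\cB
=\delta B\cdot L_{BB}\,\delta B-\delta E\cdot L_{EE}\,\delta E . \label{hess}
\end{equation}

A spherically symmetric field is radial, and (\ref{maxwell}) gives $\cB=q/r^2$,
where $q$ is the constant vector of magnetic and electric charges. Where $r$ is a
spacelike coordinate, (\ref{radial}) gives, as in Birkhoff's theorem, the metric
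(\ref{metric}) with
\begin{equation}
(rf)'=1-2r^2\,U(q/r^2). \label{mass}
\end{equation}
On such a solution define
\begin{equation}
W=\frac{4N}{r^2},\qquad Z=\frac{4U_{\cB\cB}}{r^2},\qquad
k=Wq=4U_\cB,\qquad s=q\cdot k .
\end{equation}
Differentiating $k$ and (\ref{mass}) gives two identities,
\begin{equation}
rk'=-2Zq,\qquad s=r^2f''-2f+2 . \label{ident}
\end{equation}

Now take $n=2$ and, for $X^{11}>0$,
\begin{equation}
L=\mu\,b\,e^{-\sqrt{b_0/b}}+X^{22},\qquad b=\sqrt{2X^{11}}, \label{lag}
\end{equation}
with constants $\mu\neq0$ and $b_0>0$. Let $F^1$ be purely magnetic with charge
$q_0>0$, so that $b=q_0/r^2$. Let $Q^2$ be the sum of the squared charges of the
Maxwell field $F^2$. Then
\begin{equation}
U=\mu q_0\frac{e^{-\beta r}}{r^2}+\frac{Q^2}{2r^4},\qquad \beta=\sqrt{b_0/q_0},
\end{equation}
and (\ref{mass}) integrates to (\ref{yuk}) with $\alpha=-2\mu q_0/\beta$. The
stresses of $F^1$ are those of (\ref{source}).\\
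\\
\noindent
{\bf 3. Perturbed solution}\\
\\
Return to the general action (\ref{action}). By a black hole exterior will be meant
an interval $0<r_h<r<r_c\le\infty$ on which $f>0$, such that $f$ is continuously
differentiable up to $r_h$, $f(r_h)=0$, and $r_*=\int dr/f$ covers the real line.
This includes asymptotically flat and de Sitter black holes, extremal or not.
Assume that the exterior is ghost-free.

Perturbations with $\ell=0$ only change the constants in (\ref{mass}). Let $Y$ be a
real spherical harmonic of degree $\ell\ge1$, and put
\begin{equation}
j=\ell(\ell+1),\qquad \lambda=j-2,\qquad h=j-2f+rf' .
\end{equation}
Since $f'(r_h)\ge0$ and $s=q\cdot Wq\ge0$, it follows from (\ref{ident}) that
\begin{equation}
h(r_h)\ge j,\qquad (rh)'=\lambda+s\ge0 . \label{h}
\end{equation}
Therefore $h>0$ on the exterior.

Write $\hat g$, $\hat\sigma$ and $\hat\star$ for the metric, area form and Hodge
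operator of the unit sphere. Let $S=\hat\star dY$, so that $\hat\star S=-dY$ and
$dS=-jY\hat\sigma$. On the $(t,r)$ plane, $\star dt=-dr/f$ and $\star dr=-f\,dt$.
For one-forms $\xi$ on the plane and $\tau$ on the sphere,
$*(\xi\wedge\tau)=-{\star\xi}\wedge\hat\star\tau$.

In the Regge--Wheeler gauge \cite{RW}, with both parities present, the perturbed
fields are
\begin{gather}
ds^2=-f(1-H_0Y)dt^2+2H_1Y\,dt\,dr+\frac{1+HY}{f}dr^2
+r^2(1+KY)\hat g_{AB}\vartheta^A\vartheta^B, \label{gauge}\\
\vartheta^A=dx^A+\eta\,\hat g^{AB}S_B,\qquad \delta\cF=d(aY+\Phi S).
\end{gather}
Here $\eta$ and $a$ are one-forms on the plane, and $a$ and $\Phi$ have $2n$
components. Equation $d\cF=0$ is thereby solved. Define $\varpi$ by
$d\eta=\varpi\,dt\wedge dr$.

In the coframe $(dx^a,\vartheta^A)$ the field is the sum of a radial part and a
mixed part $\cF_\perp$, which is of first order. The mixed part enters $X$,
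$\tilde X$ and the $ab$ and $AB$ components of (\ref{einstein}) only quadratically.
Thus (\ref{radial}) still holds to first order, and $G_{AB}$ is still a multiple of
$g_{AB}$. For $\ell\ge2$ the latter statement is equivalent to $H_0=H$ and
$\nabla^a(r^2\eta_a)=0$. For $\ell=1$, $H_0=H$ is a choice of gauge, as explained
below.

Since $\hat\sigma=\frac12\hat\sigma_{AB}\vartheta^A\wedge\vartheta^B+\eta\wedge dY$,
the two parts of the field are given by
\begin{equation}
\delta\cB=-\frac{j\Phi+qK}{r^2}\,Y,\qquad \delta\cE\,\epsilon=Y\,da,\qquad
\cF_\perp=d\Phi\wedge S+\gamma\wedge dY,
\end{equation}
where $\gamma=q\eta-a$. The mixed part of $J\cF=N{*\cF}$ consists of two equivalent
relations,
\begin{equation}
J\gamma=N{\star d\Phi},\qquad N\gamma=-J{\star d\Phi}, \label{gamma}
\end{equation}
which determine $a$. With $p=Jq$, the radial part
$J\delta\cE=U_{\cB\cB}\delta\cB$ then becomes
\begin{equation}
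-\frac{r^2}{f}W\ddot\Phi+(r^2fW\Phi')'=Z(j\Phi+qK)+4p\,\varpi . \label{em}
\end{equation}

The sources of Einstein's equations are found next. In (\ref{dual}), the component
$G_{aA}$ receives the contributions $\cE\cdot N\epsilon_{ab}\cF_A{}^b$ and
$\cB\cdot N\sigma_A{}^B\cF_{aB}$, which are equal because $J\cF=N{*\cF}$. Writing
$\psi=k\cdot\Phi$, the equations in the same coframe are
\begin{equation}
\delta G^a{}_b=\frac{j\psi+sK}{2r^2}\,Y\delta^a_b,\qquad
G_{aA}=\tfrac12\,k\cdot\partial_a\Phi\,\partial_AY-\tfrac12\,k\cdot\gamma_a\,S_A .
\label{rhs}
\end{equation}
The left sides are the standard expressions for the linearised Einstein tensor of
a spherical background \cite{GS}; see also equations (22) and (35)--(38) of
\cite{MS}. They are written out below as they are needed.

The odd part of $G_{aA}$ is $[\lambda r^2\eta-{\star d}(r^4\varpi)]_aS_A/2r^2$. By
(\ref{gamma}), $r^2k\cdot\gamma=4\,{\star d}(p\cdot\Phi)$, so that
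$\lambda r^2\eta={\star d}(r^4\varpi-4p\cdot\Phi)$. For $\ell\ge2$ this defines a
function $z$ with
\begin{equation}
r^4\varpi=\lambda z+4p\cdot\Phi,\qquad \eta=r^{-2}{\star dz}. \label{z}
\end{equation}
The condition $\nabla^a(r^2\eta_a)=0$ is then automatic, and the definition of
$\varpi$ becomes
\begin{equation}
\frac{\ddot z}{r^2f}=\left(\frac{fz'}{r^2}\right)'-\varpi . \label{eqz}
\end{equation}

The even $tA$, $rA$, $tr$, $tt$ and $rr$ components of (\ref{rhs}) are, in this
order,
\begin{gather}
(fH_1)'-\dot H-\dot K=\dot\psi, \label{tA}\\
(fH)'-\dot H_1-fK'=f\,k\cdot\Phi', \label{rA}\\
2rf(r\dot K'-\dot H)+r(2f-rf')\dot K-jfH_1=0, \label{tr}\\
2r^2fK''+r(rf'+6f)K'-2rfH'-(2f+2rf'+j)H=j\psi+(\lambda+s)K, \label{tt}\\
-\frac{2r^2}{f}\ddot K+r(rf'+2f)K'+4r\dot H_1-2rfH'-(2f+2rf'-j)H
=j\psi+(\lambda+s)K. \label{rr}
\end{gather}
Their first integration follows \cite{MS}. Put $y=H-rK'$. Equation (\ref{tA}) says
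that there is a function $\zeta$ with
\begin{equation}
\dot\zeta=fH_1-r\dot K,\qquad \zeta'=y+\psi . \label{zeta}
\end{equation}
In view of (\ref{h}), equations (\ref{tr}) and (\ref{tt}) say that the $t$ and $r$
derivatives of $2rfy+j\zeta+rhK$ vanish. The constant in $\zeta$ is fixed by
requiring
\begin{equation}
2rfy+j\zeta+rhK=0 . \label{first}
\end{equation}
In $\ddot\zeta=f\dot H_1-r\ddot K$, eliminate $\ddot K$ by (\ref{rr}) and then
$\dot H_1$ by (\ref{rA}). The result is
\[
\frac{\ddot\zeta}{f}=f\,k\cdot\Phi'-\frac h2K'
+\frac{(2f-j)y+j\psi+(\lambda+s)K}{2r}.
\]
Removing $K'$ with the derivative of (\ref{first}) gives
\begin{equation}
\frac{\ddot\zeta}{f}=f\,k\cdot\Phi'+(fy)'+\frac{2fy+j\psi+(\lambda+s)K}{r}.
\label{second}
\end{equation}

Now introduce a scalar $u$ and a $2n$-vector $v$ by
\begin{equation}
\zeta=rhu,\qquad \Phi=v+qu .
\end{equation}
These are rescaled, many-field versions of the variables of \cite{Mon,MS}. The
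equations simplify when they are expressed through the combinations
\begin{equation}
w=\lambda u-k\cdot v,\qquad P=ru'+\frac wh,\qquad \Pi=rv'-q\,\frac wh . \label{comb}
\end{equation}
Indeed (\ref{h}), (\ref{zeta}) and (\ref{first}) give
\begin{equation}
y=hP,\qquad K=-2fP-ju,\qquad r\Phi'=\Pi+qP, \label{recon}
\end{equation}
and consequently
\[
j\Phi+qK=jv-2fPq,\qquad j\psi+(\lambda+s)K=-jw-2(\lambda+s)fP .
\]
Also $r(fhP)'+2fhP=h(rfP)'+(\lambda+s)fP$, by (\ref{h}). Equation (\ref{second})
therefore becomes
\begin{equation}
\frac{r^2}{f}\ddot u=(rfP)'-\Theta,\qquad
\Theta=\frac{\lambda fP-f\,k\cdot\Pi+jw}{h}. \label{equ}
\end{equation}
On the left of (\ref{em}), the first identity of (\ref{ident}) gives
\[
(r^2fW\Phi')'=(rfW\Pi)'+k\,(rfP)'-2fP\,Zq .
\]
The last term cancels the same term on the right. With (\ref{equ}), what remains is
\begin{equation}
\frac{r^2}{f}W\ddot v=(rfW\Pi)'+k\,\Theta-jZv-4p\,\varpi . \label{eqv}
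\end{equation}
Since $p\cdot q=0$, one has $r^4\varpi=\lambda z+4p\cdot v$. Equations (\ref{eqz}),
(\ref{equ}) and (\ref{eqv}) thus form a closed system for $(u,v,z)$. For $\ell\ge2$
these variables are gauge invariant, because the gauge is completely fixed.

Conversely, for $\ell\ge2$ every solution of this system solves all the linearised
field equations. Define the fields by (\ref{gamma}), (\ref{z}), (\ref{zeta}) and
(\ref{recon}). Then the gauge field equations, the odd equations, and (\ref{tA}),
(\ref{tr}), (\ref{tt}) and (\ref{second}) hold. The remaining components of
$G-8\pi T$, with indices ${}^r{}_r$, ${}_{rA}$ and ${}^A{}_B$, have the form $e_1Y$,
$e_2\,\partial_AY$ and $e_3Y\delta^A_B$. The derivation of (\ref{second}) shows that
$re_1+2fe_2=0$. Because the gauge field equations hold, $G-8\pi T$ is divergence
free, that is,
\[
(r^2fe_2)'+r^2e_3=0,\qquad (r^2e_1)'+\frac{r^2f'}{2f}e_1-je_2-2re_3=0 .
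\]
Eliminating $e_2$ and $e_3$ leaves $he_1=0$, so all three vanish.

For $\ell=1$, the vector field
$\chi\,\hat g^{AB}\partial_BY\partial_A-r^2Y\nabla^a\chi\,\partial_a$ preserves the
form (\ref{gauge}) and changes $H-H_0$ by $-2\nabla^a(r^2\nabla_a\chi)$. Hence
$H_0=H$ is reached by solving a wave equation. The odd equation says that
$r^4\varpi-4p\cdot v$ is a constant. This constant measures the added angular
momentum, and it is set to zero, like the changes of mass and charges. The
derivation of (\ref{equ}) and (\ref{eqv}) then holds with $\lambda=0$, and
(\ref{eqv}) involves $v$ alone. The solutions with $v=0$ are pure gauge: $u=\chi$ is
a residual transformation of the above kind, and $\eta$ is closed and is removed by
a rotation depending on $t$ and $r$. The dipole is therefore described by $v$, and
the formulae below apply to it with $\lambda=0$.\\
\\
\noindent
{\bf 4. Stable solutions}\\
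\\
For $x=(u,v,z)$ define
\begin{equation}
\|x\|^2=\int\left(\lambda r^2u^2+r^2\,v\cdot Wv+\frac{\lambda z^2}{r^2}\right)
\frac{dr}{f},
\end{equation}
\begin{equation}
V[x]=\int\left(\lambda fP^2+f\,\Pi\cdot W\Pi+\frac{jw^2}{h}
+\frac{\lambda fz'^2}{r^2}+\frac{(\lambda z+4p\cdot v)^2}{r^4}
+j\,v\cdot Zv\right)dr . \label{energy}
\end{equation}
By (\ref{comb}), the derivative of the integrand with respect to $w$, at fixed $u'$
and $v'$, is $2\Theta$. It follows that the components of
$-\frac12\,\delta V/\delta x$ are $\lambda$ times the right side of (\ref{equ}), the
right side of (\ref{eqv}), and $\lambda$ times the right side of (\ref{eqz}).

The system has smooth coefficients and principal part
$\partial_t^2-\partial_{r_*}^2$. Smooth data of compact support therefore give a
global solution whose support is compact at each time. Integration by parts then
shows that
\begin{equation}
{\cal H}=\|\dot x\|^2+V[x]
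\end{equation}
is conserved. Since $W$ and $h$ are positive, every term of ${\cal H}$ is
non-negative, except possibly the last term of (\ref{energy}).

Suppose that $Z\ge0$ on the exterior. Then $\|\dot x\|^2\le{\cal H}$, and
\begin{equation}
\|x(t)\|\le\|x(0)\|+|t|\sqrt{\cal H}. \label{bound}
\end{equation}
If $Z>0$, more is true. On a compact interval of $r$, the last term of
(\ref{energy}) bounds the $L^2$ norm of $v$. The third and fifth terms then bound
those of $u$ and $z$, and the other three bound those of $u'$, $v'$ and $z'$. (For
$\ell=1$ only $v$ occurs.) By Sobolev's inequality $|x(t,r)|\le C\sqrt{\cal H}$ on
the interval, with $C$ independent of $t$. Time derivatives of $x$ are again
solutions, and higher radial derivatives follow from the equations. So all
derivatives of $x$ are bounded too, and for $\ell\ge2$ so are the perturbed metric
and field strengths.

Suppose instead that $Z$ has a negative eigenvalue at some radius. Choose a smooth
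$v_0$ of compact support with $\int v_0\cdot Zv_0\,dr<0$, and let $x_0=(0,v_0,0)$.
Neither $w=-k\cdot v_0$ nor $\|x_0\|$ depends on $\ell$, while $h=j+O(1)$ on the
support. Hence
\[
V[x_0]=j\int v_0\cdot Zv_0\,dr+O(1),
\]
which is negative for all large $\ell$. The usual convexity argument for energy
principles \cite{LMP} now applies. Put $\Gamma=\sqrt{-V[x_0]}/\|x_0\|$ and take
$x(0)=x_0$, $\dot x(0)=\Gamma x_0$, so that ${\cal H}=0$. The function $I=\|x\|^2$
satisfies $\ddot I=2\|\dot x\|^2-2V=4\|\dot x\|^2$, and the Cauchy--Schwarz
inequality gives $I\ddot I\ge\dot I^2$. Thus $\ln I$ is convex and
$\|x(t)\|\ge e^{\Gamma t}\|x_0\|$ for $t\ge0$. By the converse proved in Section 3,
this is a solution of the full linearised equations.

Call an exterior stable if, in every multipole, no solution with smooth data of
compact support grows exponentially in the norm $\|x\|$. The following criterion
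has been proved.

\begin{quote}
{\it A ghost-free black hole exterior of the theory (\ref{action}), with $L_{EE}$
invertible and with any charges, is stable if and only if the Hessian $U_{\cB\cB}$
is positive semidefinite throughout it. Equivalently, by (\ref{hess}),
\begin{equation}
L_{EE}<0\quad\mbox{and}\quad L_{BB}\ge0 . \label{crit}
\end{equation}
In that case (\ref{bound}) holds. If the Hessian is positive definite, each multipole
is bounded for all time on compact intervals of $r$. If it has a negative eigenvalue
anywhere, every sufficiently high multipole contains a solution that grows at a rate
at least proportional to $\ell$.}
\end{quote}

For a magnetic solution of a Lagrangian $L(X)$ one has $L_{EE}=-L_X$ and
$L_{BB}=\kappa L_X$. Given $L_X>0$, stability is therefore equivalent to
$\kappa\ge0$. Both $L>0$ and $f\kappa\le3$ can be deleted from (\ref{ms}).

The criterion also decides which metrics can be stable. By (\ref{ident}),
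\[
s=q\cdot Wq,\qquad rs'=-2\,q\cdot Zq ,
\]
so a ghost-free stable source with $q\ne0$ requires $s>0$ and $s'\le0$. Conversely,
given $f$, use (\ref{mass}) to define $L(X)=U$ along a magnetic field $B=q_0/r^2$.
Then $s=4q_0^2L_X/r^2$ and $\kappa=-rs'/2s$. (The role of $s>0$ as the no-ghost
condition of such models is noted in \cite{DT}.) Hence {\it a black hole exterior
(\ref{metric}) has a charged, ghost-free, stable source of the form (\ref{action})
if and only if $r^2f''-2f+2$ is positive and non-increasing on it.}

For example, Dymnikova's metric \cite{Dym} has $f=1-2M(1-e^{-\nu})/r$ with
$\nu=r^3/r_0^3$. Here $s$ is a positive multiple of $r^5e^{-\nu}$ and
$\kappa=(3\nu-5)/2$, so (\ref{ms}) fails. At the event horizon $f'\ge0$ gives
$e^\nu\ge1+3\nu$, which forces $\nu>5/3$ because $e^{5/3}<6$. With its magnetic
source, the exterior of this black hole is therefore stable for every mass,
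including the extremal one.

A further consequence concerns causal theories with $n=1$. The causality conditions
of Schellstede, Perlick and L\"ammerzahl \cite{SPL,RT} require that $L_X>0$, that the
Hessian of $L$ in $(X,\tilde X)$ be negative semidefinite, and that, for parallel
fields,
\[
L_X+B^2L_{XX}-2EB\,L_{X\tilde X}+E^2L_{\tilde X\tilde X}>0 .
\]
The last expression is $L_{BB}$. The first two conditions give
\[
L_{EE}=-L_X+E^2L_{XX}+2EB\,L_{X\tilde X}+B^2L_{\tilde X\tilde X}<0 .
\]
Hence {\it in every causal nonlinear electrodynamics, every black hole exterior as
defined in Section 3 is stable, whether it is electric, magnetic or dyonic.}\\
\\
\noindent
{\bf 5. Yukawa solution}\\
\\
On the solution (\ref{yuk}) of the theory (\ref{lag}), differentiation gives
\begin{equation}
A=-L_{EE}={\rm diag}\left(\frac{\mu(2+\beta r)e^{-\beta r}}{2b},\,1\right),\qquad
L_{BB}={\rm diag}\left(\frac{\mu\beta r(1+\beta r)e^{-\beta r}}{4b},\,1\right).
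\end{equation}
The ratio of the first entries is (\ref{kappa}). Both matrices are positive definite
at all radii when $\mu>0$, that is, when $\alpha<0$, which is also the condition for
the density (\ref{source}) to be positive. A horizon exists for all sufficiently
large $M$. The criterion gives the following result.

\begin{quote}
{\it For all $\alpha<0$, $\beta>0$, $M$ and $Q$ such that the metric (\ref{yuk}) has
a horizon, the region outside the outermost horizon is a ghost-free stable solution
of the theory (\ref{lag}). Every multipole of the coupled perturbations has a
positive conserved energy and stays bounded for all time on compact intervals of
$r$.}
\end{quote}

The statement concerns linear perturbations of black hole exteriors. Decay and
nonlinear stability are not proved. Nothing is claimed about the members of the
family without a horizon, such as $M=Q=0$, $\alpha<0$, where $h$ can vanish and a
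boundary condition is needed at the singularity. Nor is the source causal: the
stresses (\ref{source}) violate the dominant energy condition for $\beta r>2$
\cite{Tello}, whatever matter produces them.

Finally, the sign of $\alpha$ cannot be reversed. For $\alpha>0$ the field $F^1$ in
(\ref{lag}) is a ghost. When $Q=0$ no other Lagrangian of the form (\ref{action})
avoids this, since the metric alone gives
\[
q\cdot Wq=s=-\alpha\beta(2+\beta r)e^{-\beta r}<0 .
\]
A Yukawa black hole with $Q=0$ and $\alpha\neq0$ thus has a ghost-free stable source
of this form exactly when $\alpha$ is negative.

\end{document}
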